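\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Zint{\mathbb{Z}}
\def\Real{\mathbb{R}}
\def\Comp{\mathbb{C}}
\def\Qrat{\mathbb{Q}}
\def\Adele{\mathbb{A}}
\def\cO{\mathcal{O}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\Ad{\mathrm{Ad}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Theta series beyond the simply laced:\\ $G_2$, $F_4$ and $Spin(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the explicit construction of theta series from simply laced groups to $G_2$, $F_4$ and $Spin(7)$, whose minimal representations live on metaplectic covers. The spherical vectors and the summation measure are found in closed form, all phases included. Divisor sums give way to quadratic Gauss sums of symmetric matrices for $F_4$ and $Spin(7)$, and to cubic Gauss sums for $G_2$.
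\end{abstract}

String dualities give good reasons for wanting the theta series of a simple group term by term, since its terms count instantons. For split groups of type $D$ and $E$, Kazhdan, Pioline and Waldron~\cite{KPW} found the real spherical vector in the model of~\cite{KS}, and Kazhdan and Polishchuk~\cite{KPol} found the $p$-adic one. The resulting series is the centerpiece of the survey~\cite{PW}, which leaves non-simply laced groups for further study. The later expansions in terms of Whittaker coefficients~\cite{GKP,GGKPS} also assume a simply laced group. Type $C$ is the classical Siegel theta series, and type $B_m$ with $m\geq4$ has no real or $p$-adic minimal representation~\cite{Vogan,Torasso}. This leaves $G_2$, $F_4$ and $B_3=Spin(7)$.

For these three groups, minimal automorphic representations are known to exist as residues of Eisenstein series. They live on the triple cover of $G_2$~\cite{Savin,GRS} and on the double covers of $F_4$ and $Spin(7)$~\cite{LS,Ginzburg,BFG,Kaplan}. Explicit information is scarcer. Leslie and Pollack~\cite{LP} study the abelian Fourier coefficients for $F_4$, defined there up to sign. Lowest $K$-types of several real forms, including $SO(4,3)$, appear in~\cite{GNPP,Frahm}. Lysenko~\cite{Lysenko} has proposed a sheaf-theoretic version of the $G_2$ theory over function fields. To our knowledge, neither the $p$-adic spherical vectors nor the series themselves have been written in closed form.

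This paper supplies both. We start with $Sl(2)$, to which every term of the series is then reduced. The local vectors are given in Theorems~\ref{th:p} and~\ref{th:inf}, and the series, over any number field containing the relevant roots of unity, in Theorem~\ref{th:glob}. Theorems~\ref{th:F4} and~\ref{th:G2} restate the outcome without adeles. For $G_2$, it is a sum over three Eisenstein integers, automorphic of level $27$. We quote the existence and minimality of the residual representations (Section~\ref{s:res}) and derive the formulas from them.

\section{Jacobi and Kubota theta series, side by side}

\subsection{Covering groups}

Let $G$ be one of our three groups, split and simply connected, and let $n$ be the ratio of its squared root lengths. Thus $n=3$ for $G_2$ and $n=2$ otherwise. Let $F$ be a number field containing the group $\mu_n$ of $n$-th roots of unity, which we view inside $\Comp$. At a finite place $p$ we write $\cO$, $\pi$ and $q$ for the integers, a uniformizer and the size of the residue field. The Hilbert symbols $(s,t)_v\in\mu_n$ are bimultiplicative, obey $(s,t)(t,s)=(t,-t)=1$, and have product $1$ over all places if $s,t\in F^\times$. We normalize them so that $(u,\pi)$ is the $n$-th power residue symbol $\leg{u}{\pi}$ when $u$ is a unit and $p\nmid n$.

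The $n$-fold cover $\widetilde G_v$ of $G(F_v)$ is generated by $\mu_n$ and root elements $e_\delta(t)$ satisfying the Steinberg relations~\cite{Steinberg,Matsumoto}. Put $w_\delta(t)=e_\delta(t)e_{-\delta}(-1/t)e_\delta(t)$ and $h_\delta(t)=w_\delta(t)w_\delta(-1)$. Then
\begin{equation}
h_\delta(s)h_\delta(t)=(s,t)\,h_\delta(st)\qquad(\delta\ \text{long}),
\end{equation}
while $h_\delta$ is a homomorphism for short $\delta$. For $h$ in the covering torus $\widetilde T_v$ and $w=w_\delta(-1)$, the relations imply
\begin{gather}
w_\delta(1)\,h\,w_\delta(1)^{-1}=h\;h_\delta(\delta(h)^{-1}),\qquad
w\,h_\delta(t)\,w^{-1}=h_\delta(1/t),\label{conj}\\
w\,e_\delta(t)=e_\delta(-1/t)\,h_\delta(1/t)\,e_{-\delta}(1/t).\label{bruhat}
\end{gather}
The $h_\delta(t^n)$ with $\delta$ long and the $h_\delta(t)$ with $\delta$ short generate a Weyl-stable central subgroup $Z_v$ of $\widetilde T_v$, which meets $\mu_n$ trivially. Long roots take values in $n$-th powers on $Z_v$. For $p\nmid n$ the $e_\delta(\cO)$ generate a copy $K_p$ of $G(\cO)$, and the $e_\delta(F)$ generate a copy of $G(F)$ in the adelic cover. All functions below are genuine: $f(\zeta g)=\zeta f(g)$ for $\zeta\in\mu_n$.

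We fix a non-trivial character $\psi$ of $\Adele/F$. At an archimedean place it reads $\psi_v(t)=\exp(2\pi i\,{\rm tr}_{F_v/\Real}(c_vt))$, and we take $c_v>0$ if $v$ is real. Let $\Sigma$ be a finite set of finite places containing the divisors of $n$ and all $p$ at which the conductor of $\psi$ is not $\cO$.

\subsection{The $Sl(2)$ Whittaker vector}

The coefficients of the quadratic and cubic theta series obey relations due, in this generality, to Kazhdan and Patterson~\cite{KPat}. Since we need their exact phases, we rederive them in our conventions.

Let $p\notin\Sigma$, let $\gamma$ be a long root, and let $\widetilde H_p$ be generated by $\widetilde T_p$ and $e_{\pm\gamma}$. Let $\chi$ be a positive character of the torus with $\chi(h_\gamma(t))=|t|^{1-1/n}$. Suppose that a function $A$ on $\widetilde H_p$ is right invariant under $K_p\cap\widetilde H_p$ and satisfies $A(e_\gamma(t)zg)=\chi(z)A(g)$ for $z\in Z_p$. With $w=w_\gamma(-1)$, consider the integral over a large ball
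\begin{equation}\label{jacquet}
W(g)=\int A(w\,e_\gamma(t)\,g)\,\psi(-t)\,dt .
\end{equation}

Take $h\in\widetilde T_p$ with $|\gamma(h)|=q^{-k}$. Invariance under $e_\gamma(\cO)$ gives $W(h)=0$ for $k<0$. For $k\geq0$, move $h$ to the left, where it becomes $h'=whw^{-1}$, and apply~(\ref{bruhat}) when $|t|>1$. On the shell $t=u\pi^{-j}$ we have $h_\gamma(1/t)=(\pi,u)^jh_\gamma(\pi^j)h_\gamma(1/u)$. A shell with $1\leq j\leq k$ therefore contributes only if $n|j$, and then gives $q^{j/n}(1-1/q)A(h')$. Shells with $j>k+1$ give zero. Hence
\begin{equation}\label{shell}
W(h)=q^{-k}\Big[q^{\lfloor k/n\rfloor}A(h')+\int_{|t|=q^{k+1}}A\big(h'h_\gamma(1/t)\big)\,\psi(-\gamma(h)t)\,dt\Big].
\end{equation}

We draw three conclusions. First, if $n|k+1$, the integral is $-q^{\lfloor k/n\rfloor}A(h')$ and the two terms cancel. Second, replace $h$ by $zh$, where $z\in Z_p$ and $\gamma(z)=s^n$. The prefactor is multiplied by $|s|^n$, and both terms by $|s|^{-1}\chi(wzw^{-1})=|s|^{-n}\chi(z)$. Third, introduce the Gauss sum
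\begin{equation}
G_p=\sum_{u\bmod\pi}\leg{u}{\pi}\psi(u/\pi),\qquad |G_p|^2=q,
\end{equation}
and $A_j=A(h_\gamma(\pi^j))$, so that $A_{j+n}=q^{1-n}A_j$. Then~(\ref{shell}) gives $W(1)=A_0+\overline{G_p}A_1$ and
\[
W(h_\gamma(\pi^{n-1}))=q^{2-2n}\big[qA_{1-n}+q^{2n-2}G_pA_n\big]=q^{1-n}\big[qA_1+G_pA_0\big].
\]
We have shown:

\begin{lemma}\label{l:one}
$W(h)=0$ if $k<0$ or $k\equiv-1\bmod n$. If $z\in Z_p$ and both $\gamma(h)$ and $\gamma(zh)$ are integral, then $W(zh)=\chi(z)W(h)$. Finally, $W(h_\gamma(\pi^{n-1}))=q^{1-n}G_p\,W(1)$.
\end{lemma}

\section{Minimal representations of covering groups}

\subsection{Three cubic norms}

Let $\omega$ be the highest root and $\beta$ the simple root not orthogonal to it. Both are long. Give a root the degree $(i,j)$, where $i$ is its coefficient on $\beta$ and $j$ is the sum of its coefficients on the neighbors of $\beta$. The non-zero degrees of positive roots are
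\[
(0,1),\quad(1,0),\quad(1,1),\quad(1,2),\quad(1,3),\quad(2,3).
\]
The degrees $(1,0)$, $(1,3)$ and $(2,3)$ contain only the roots $\beta$, $\gamma=\omega-\beta$ and $\omega$. The roots with $i>0$ span a Heisenberg group $U$.

The space $J={\mathfrak g}_{0,1}$ consists of symmetric $3\times3$ matrices, as shown in Table~\ref{tab}. We write $e_J(x)$ for the exponential of $x\in J$, $I_3(x)=\det x$, and $x^\#$ for the adjugate matrix. The roots of degree $(0,0)$ generate a group $L$. For $F_4$ it is a short-root $Sl(3)$, acting by $x\mapsto lx\,{}^tl$, and otherwise it is trivial.

\begin{table}[h]
\[
\begin{array}{cccccccc}
G&n&x\in J&I_3&\text{roots }\alpha_i&x^\circ&r&\epsilon\\ \hline\hline
G_2&3&{\rm diag}(x,x,x)&x^3&\text{one short}&\text{empty}&0&\\
B_3&2&{\rm diag}(x_1,x_2,x_2)&x_1x_2^2&\alpha_1\text{ long, }\alpha_2\text{ short}&x_1&1&+1\\
F_4&2&\text{symmetric}&\det x&\text{three long}&x&3&-1
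\end{array}
\]
\caption{The three cases. The $r\times r$ block $x^\circ$ of $x$ is the one whose diagonal entries belong to long roots.\label{tab}}
\end{table}

The independent diagonal entries of $x$ belong to strongly orthogonal roots $\alpha_i$, with $\langle\alpha_i,\beta^\vee\rangle=-1$. The element $S=\prod_iw_{\alpha_i}(1)$ takes $\beta$ to $\gamma$, and $\gamma^\vee=\beta^\vee+\sum_i\alpha_i^\vee$. We fix signs by $E_{\pm\gamma}=\Ad(S)E_{\pm\beta}$ and $E_\omega=[E_\beta,E_\gamma]$. Then
\begin{equation}\label{cubic}
\Ad(e_J(x))E_\beta=E_\beta+\dots+I_3(x)E_\gamma .
\end{equation}
For diagonal $x$ this holds because $E_\beta$ is a lowest weight vector for each $Sl(2)_{\alpha_i}$. The general case follows by $L$-invariance.

It is convenient to use the positive system whose simple roots are $\gamma$ and the negatives of the old simple roots other than $\beta$. Its unipotent group $N$ is generated by $U$, $\exp{\mathfrak g}_{0,-1}$ and $N\cap L$. Let $\psi_N$ be the character of $N$ with $\psi_N(e_\gamma(t))=\psi(t)$, trivial on the other root groups. Let $\chi$ be the positive character of the torus whose exponent is $1-1/n$ on the coroots of the long simple roots of $N$, and $0$ on those of the short ones. The formula for $\gamma^\vee$ gives
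\begin{equation}\label{chi}
\chi(h_\beta(t))=|t|^{(r+1)(1-1/n)},\qquad
\chi(h_{\alpha_i}(t))=\begin{cases}|t|^{-(1-1/n)}&\alpha_i\text{ long},\\1&\alpha_i\text{ short}.\end{cases}
\end{equation}
Here $|t|$ is the normalized absolute value, which at a complex place is the square of the usual one.

\subsection{The residual representation}\label{s:res}

Let $\Theta$ be the space of leading multiple residues of the Borel Eisenstein series on the cover. We use the following known facts.

\begin{enumerate}
\item[(i)] $\Theta$ is a non-zero irreducible automorphic representation, whose local components are the Langlands quotients of the inducing principal series~\cite{Savin,GRS,LS,Ginzburg,Kaplan}. They are spherical at complex places and at $p\nmid n$. At a real place, where $n=2$, they contain a two-dimensional $K$-type $\sigma$. On it $E_\delta-E_{-\delta}$ vanishes for short $\delta$ and has eigenvalues $\pm i/2$ for long $\delta$~\cite{ABPTV}.

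\item[(ii)] The constant term along $N$ satisfies $\theta_N(zg)=\chi(z)\theta_N(g)$ for $z\in Z_v$, by the same references. The cuspidal support is on the Borel subgroup. Hence a constant term of $\theta$ on a Levi subgroup vanishes as soon as its own Borel constant term does~\cite{MW}.

\item[(iii)] $\Theta$ is minimal. That is, identify the characters of the unipotent radical of a parabolic subgroup with nilpotent elements of ${\mathfrak g}(F)$. The corresponding Fourier coefficient vanishes unless the element is zero or lies in the minimal orbit.\footnote{The wave front set is determined in~\cite{Savin,GRS} for $G_2$, in~\cite{LS,Ginzburg} for $F_4$, in~\cite{BFG,Kaplan} for $B_3$, and uniformly in~\cite{KOW}. That it controls all such Fourier coefficients, on covers too, is shown in~\cite{GGS}.}
\end{enumerate}

\subsection{All terms from a single one}

Small automorphic forms are governed by degenerate Whittaker coefficients, an idea exploited in~\cite{GRS,MS,GKP,GGKPS}. The $Sl(2)$ rotation used below is also the one that turns D-instantons into five-branes in~\cite{APP}.

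The degrees $(2,3)$, $(1,3)$ and $(1,2)$ span an abelian group $\Lambda$. Its characters are labeled by $X=(y,x_0,x)\in F\times F\times J$:
\begin{equation}\label{psiX}
\psi_X\big(\exp(tE_\omega+sE_\gamma+Y)\big)=\psi\big(yt+x_0s+\langle x,Y\rangle\big),\qquad[x,Y]=\langle x,Y\rangle E_\gamma .
\end{equation}
Any $\theta\in\Theta$ is the absolutely convergent sum of its Fourier coefficients $\theta_X$ along $\Lambda$. Put $W=\theta_{(0,1,0)}$.

\begin{lemma}\label{l:two}
$W$ is the $(N,\psi_N)$ Fourier coefficient of $\theta$, and it is left invariant under $L(\Adele)$.
\end{lemma}

\begin{proof}
Grade ${\mathfrak g}$ by $\gamma^\vee$. By the Bruhat decomposition, the minimal nilpotent elements with $E_{-\gamma}$-coefficient $1$ are the conjugates of $E_{-\gamma}$ under the Heisenberg group of $\gamma$. Such a conjugate is determined by its part of degree $-1$ and its component along $\gamma^\vee$. Every root $\delta$ of $N$ outside $\Lambda$ has $\langle\delta,\gamma^\vee\rangle=j-i\leq0$. So $E_{-\gamma}$ plus a non-zero combination of the corresponding $E_{-\delta}$ is never minimal.

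Now expand $W$ along $U/\Lambda$, and then along $\exp{\mathfrak g}_{0,-1}$. By (iii), only the trivial character survives at each step. For $F_4$, the function $l\mapsto W(lg)$ is automorphic on $L=Sl(3)$, and by (iii) again its coefficients for all non-trivial characters of $N\cap L$ vanish. By the Piatetski-Shapiro--Shalika expansion it is left invariant under $(N\cap L)(\Adele)$. Together with $L(F)$, this group generates $L(\Adele)$.
\end{proof}

For $y\neq0$, define
\begin{equation}
g_{y,x_0}=h_\beta(1/y)\,w_\beta(-1)\,e_\beta(x_0/y),\qquad r_X=e_J(x)\,g_{y,x_0}.
\end{equation}
The first element covers $\left(\begin{smallmatrix}0&-1/y\\y&x_0\end{smallmatrix}\right)\in Sl(2)_\beta$. This group acts on $(E_\omega,E_\gamma)$ as on a doublet and fixes ${\mathfrak g}_{1,2}$. Hence $\psi_X(u)=\psi_N(r_Xur_X^{-1})$ on $\Lambda$, and invariance of $\theta$ under $G(F)$ gives
\begin{equation}\label{master}
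\theta_X(g)=W(r_X\,g).
\end{equation}
Two identities will be used repeatedly. They follow from~(\ref{cubic}) and~(\ref{bruhat}):
\begin{gather}
W\big(e_J(x)e_\beta(t)g\big)=\psi\big(tI_3(x)\big)\,W\big(e_J(x)g\big),\label{phase}\\
g_{y,x_0}=(y,-x_0)\;e_\beta\Big(\frac{-1}{x_0y}\Big)\,h_\beta\Big(\frac1{x_0}\Big)\,e_{-\beta}\Big(\frac y{x_0}\Big)\qquad(x_0\neq0).\label{swap}
\end{gather}

Let $\Theta_\Sigma$ be the space of forms in $\Theta$ that are spherical at complex places and at finite places outside $\Sigma$, and of type $\sigma$ at real places. The last condition means that $\theta$ depends linearly and equivariantly on a vector $\xi\in\sigma$ for each real place. By (i), $\Theta_\Sigma\neq0$.

\begin{lemma}\label{l:three}
For $\theta\in\Theta_\Sigma$ we have $W(g)=W_\Sigma(g_\Sigma)\prod_{v\notin\Sigma}W_v(g_v)$, where only $W_\Sigma$ depends on $\theta$. At finite places, $W_p$ is fixed by Lemma~\ref{l:one} and $W_p(1)=1$. At archimedean places, in the Iwasawa decomposition $g=uhk$,
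\begin{equation}\label{Winf}
W_v(uhk)=\psi_N(u)\chi(h)\times
\begin{cases}
\gamma(h)^{1/n}K_{1/n}\big(4\pi|c_v|\gamma(h)\big)&v\text{ complex},\\[1mm]
e^{-2\pi c_v\gamma(h)}\;\ell(\sigma(k)\xi)&v\text{ real}.
\end{cases}
\end{equation}
Here $|c_v|$ is the usual modulus, and $\ell\neq0$ is a linear form with $\ell\circ\sigma(E_\gamma-E_{-\gamma})=\frac i2\ell$.
\end{lemma}

\begin{proof}
It suffices to determine $W$ up to a scalar at one place, the other components of $g$ being absorbed into $\theta$. Let $\vartheta$ be the constant term of $\theta$ on the Levi subgroup $H$ with simple root $\gamma$. On $H$, the function $W$ is the Whittaker coefficient of $\vartheta$, and by (ii), $\vartheta$ is determined by $\theta_N$.

At a finite place, the forms $\vartheta$ thus embed in a representation of $\widetilde H_p$ induced from a module on which $Z_p$ acts by $\chi$. By exactness of the twisted Jacquet functor, their Whittaker functional extends to the induced representation. It is therefore a Jacquet integral~\cite[Section I.3]{KPat}, so $W$ has the form~(\ref{jacquet}). Consider $\widetilde T_p$ modulo $\mu_n$, $Z_p$ and units. For $G_2$ this group has order $3$ and is generated by $h_\gamma(\pi)$. For $n=2$ it is $(\Zint/2)^2$, generated by $h_\beta(\pi)$ and $h_{\alpha_1}(\pi)$, both with odd $k$. In each case the only classes with $k\not\equiv-1\bmod n$ are those of $1$ and $h_\gamma(\pi^{n-1})$. Lemma~\ref{l:one} and the Iwasawa decomposition then determine $W$ from $W(1)$.

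At an archimedean place, $\vartheta$ inherits from $\theta_N$ its equivariance under the connected split center of $H$, and its differential equations. In the complex case it is a Laplace eigenfunction on hyperbolic $3$-space, with the same eigenvalue as $\gamma(h)^{1-1/n}$. Moderate growth then selects $K_{1/n}$. In the real case $\theta_N$ is proportional to $\gamma(h)^{1/4}$ on $Sl(2)_\gamma$. So the weight $1/2$ component of $\vartheta$ is holomorphic and gives the stated exponential. The weight $-1/2$ component is antiholomorphic of moderate growth, and has no coefficient of positive frequency.
\end{proof}

\section{Spherical vectors, $p$-adic and archimedean}

In view of~(\ref{master}), the local vector and its translates are
\begin{equation}\label{rho}
f_v(X)=W_v(r_X),\qquad[\rho(g)f_v](X)=W_v(r_Xg).
\end{equation}
The group $\Lambda$ acts on such functions by multiplication by $\psi_X$. From the definition of $r_X$ and from~(\ref{phase}), (\ref{swap}), we read off, for $b\in J$ and $y'=y+tx_0$,
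\begin{equation}\label{action}
\begin{aligned}
e_\beta(t):&\quad f(y,x_0+ty,x),\\
\exp[E_\beta,b]:&\quad f(y,x_0,x+yb),\\
h_\beta(t):&\quad (y,t)\,f(ty,x_0/t,x),\\
e_J(b):&\quad \psi\Big(\frac{I_3(x+x_0b)-I_3(x)}{x_0y}\Big)f(y,x_0,x+x_0b),\\
e_{-\beta}(t):&\quad (y/y',-x_0)\,\psi\Big(\frac{-tI_3(x)}{yy'}\Big)f(y',x_0,x).
\end{aligned}
\end{equation}
These hold for generic $X$ and determine the action by continuity. They have the shape of the simply laced model~\cite{KS,PW}, twisted by Hilbert symbols as in~\cite{Savin}.

\subsection{Gauss sums in place of divisor sums}

Let $p\notin\Sigma$ and set $\bar f(d,x)=W_p(e_J(x)h_\beta(1/d))=W_p(h_\beta(1/d)e_J(x/d))$. If $|x_0|\leq|y|$, then $f_p(X)=\bar f(y,x)$ by right $K_p$-invariance. If $|y|<|x_0|$, then~(\ref{swap}) and~(\ref{phase}) express $f_p(X)$ through $\bar f(x_0,x)$. For a unit $u$,
\begin{equation}\label{unit}
\bar f(ud,x)=(u,d)\,\bar f(d,x).
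\end{equation}

Using $L(\cO)$ we may take $x/d$ diagonal, with entries $u_i$. (For $F_4$, recall that $p$ is odd.) When $|u|>1$ we have $e_{\alpha_i}(u)\in e_{-\alpha_i}(1/u)h_{\alpha_i}(u)K_p$, and $W_p$ is left invariant under $e_{-\alpha_i}$. Therefore
\begin{equation}\label{torus}
\bar f(d,x)=W_p(h),\qquad h=h_\beta(1/d)\prod_{|u_i|>1}h_{\alpha_i}(u_i).
\end{equation}
The number $|\gamma(h)|=q^{-k}$ is the maximum norm of the charge vector
\begin{equation}
Q(d,x)=\big(d,\;x,\;x^\#/d,\;I_3(x)/d^2\big).
\end{equation}
So $\bar f$ vanishes unless $Q$ is integral, which we now assume.

\medskip\noindent{\it The cubic case.} Here $h_{\alpha_1}$ takes values in $Z_p$ and $\chi$ is trivial on it, so it drops out of~(\ref{torus}). By~(\ref{conj}), $h_\gamma(t)=h_\beta(t)h_{\alpha_1}(t)$. For $d=\pi^{3m}$, the element $h_\beta(1/d)$ lies in $Z_p$ and $\chi$ equals $q^{2m}$ on it. For $d=\pi^{3m+1}$ it is $zh_\gamma(\pi^2)$, with $\chi(z)=q^{2m+2}$. For $d=\pi^{3m+2}$ we have $k\equiv-1\bmod3$. Lemma~\ref{l:one} gives $q^{2m}$, $q^{2m}G_p$ and $0$ respectively.

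\medskip\noindent{\it The quadratic cases.} We may assume that $k$ is even. Let $\eta$ be the Weil index, so that $\int_\cO\psi(ts^2)\,ds=\eta(t)|t|^{-1/2}$ for $|t|\geq1$. It depends on $t$ modulo squares, equals $1$ on elements of even valuation, and obeys $\eta(st)=(s,t)\eta(s)\eta(t)$ and $\eta(\pi)=G_p/\sqrt q$. By Lemma~\ref{l:one}, $W_p/\chi$ agrees for $k\geq0$ with a $Z_p$-invariant function $W^\natural$ on $\widetilde T_p$, and $W^\natural(h_\gamma(t))=\eta(t)$.

Work modulo $Z_p$. By~(\ref{conj}), the $h_{\alpha_i}(t)$ for long $\alpha_i$ all coincide, being conjugate under short reflections. Also
\[
h_\gamma(t)=Sh_\beta(t)S^{-1}=h_\beta(t)\,h_{\alpha_1}(t)^r=(t,\epsilon)\,h_\beta(t)h_{\alpha_1}(t),
\]
which is the origin of the sign $\epsilon$ in Table~\ref{tab}. Let $u=\prod u_i$, where products now run over the long $\alpha_i$ with $|u_i|>1$. Then $du$ has even valuation, and
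\[
h=\prod_{i<j}(u_i,u_j)\cdot(d,du)\,(d,\epsilon)\;h_\gamma(1/d)\,h_{\alpha_1}(du).
\]
The last factor does not affect $W^\natural$. Hence
\[
W^\natural(h)=\prod_{i<j}(u_i,u_j)\cdot(d,\epsilon du)\,\eta(d)=\prod_{i<j}(u_i,u_j)\cdot\eta(\epsilon u)=\prod_i\eta(\epsilon u_i).
\]
By~(\ref{chi}), $\chi(h)=|d|^{-(r+1)/2}\prod_i|u_i|^{-1/2}$. The product of these two expressions is a Gaussian integral, and we have proved:

\begin{theorem}\label{th:p}
For $p\notin\Sigma$, the spherical vector is
\begin{equation}
f_p(y,x_0,x)=\begin{cases}
\bar f(y,x)&|x_0|\leq|y|,\\[1mm]
(y,-x_0)\;\psi\Big(-\dfrac{I_3(x)}{x_0y}\Big)\,\bar f(x_0,x)&|y|<|x_0|.
\end{cases}
\end{equation}
The function $\bar f(d,x)$ vanishes unless $|Q(d,x)|=q^{-k}$ with $k\geq0$ and $k\not\equiv-1\bmod n$. In that case, for $F_4$ and $B_3$,
\begin{equation}
\bar f(d,x)=|d|^{-(r+1)/2}\int_{\cO^r}\psi\big(\epsilon\,{}^ts\,x^\circ s/d\big)\,ds,
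\end{equation}
while for $G_2$, with $u$ a unit,
\begin{equation}
\bar f(u\pi^{3m},x)=q^{2m},\qquad\bar f(u\pi^{3m+1},x)=q^{2m}\leg u\pi G_p .
\end{equation}
\end{theorem}

As a check for $G_2$, set $y=\pi$ and sum $f_p$ over $x_0,x$ modulo $\pi$. The terms with $x_0\neq0$ give $(q-1)G_p$ and the origin gives $G_p$. The total is $q\,f_p(\pi,0,0)$, as invariance under the finite Fourier transform requires.

\subsection{Bessel functions and quaternions}

At an archimedean place, with the usual modulus, put
\begin{equation}
R^2=|y|^2+|x_0|^2,\qquad \|X\|=\frac{\det(R^2+xx^\dagger)^{1/2}}{R^2},\qquad D=R\det(R^2+x^\circ x^{\circ\dagger})^{1/2}.
\end{equation}
The Iwasawa decomposition of $g_{y,x_0}$ is $e_\beta(-\bar x_0/yR^2)\,h_\beta(1/R)\,k_1$. Diagonalize $x/R$ by a compact element of $L$, and call its entries $u_i$. Then $e_J(x/R)$ has torus part $\prod_ih_{\alpha_i}(\sqrt{1+|u_i|^2})$ and a compact part $k_2$. The full torus part $h$ of $r_X$ has $\gamma(h)=\|X\|$. By~(\ref{chi}), $\chi(h)$ is $D^{-2+2/n}$ at a complex place and $D^{-1/2}$ at a real one. With~(\ref{Winf}) and~(\ref{phase}), this settles the complex case.

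In the real case we also need $\sigma(k_2k_1)$. Put
\[
\bi=2\sigma(E_\beta-E_{-\beta}),\qquad\bj=2\sigma(E_{\alpha_1}-E_{-\alpha_1}).
\]
The roots $\beta$ and $\alpha_1$ generate an $sl(3)$, and $\sigma$ is the spin representation of its $so(3)$. Thus $\bi$ and $\bj$ anticommute and square to $-1$. Short reflections act trivially, so every long $\alpha_i$ gives the same $\bj$. Hence $\sigma(S)=e^{r\pi\bj/4}$ and
\[
2\sigma(E_\gamma-E_{-\gamma})=\sigma(S)\,\bi\,\sigma(S)^{-1}=\bj^r\bi=\epsilon\,\bj\bi .
\]
Choose $\xi_\pm$ with $\bi\,\xi_\pm=\pm i\xi_\pm$. The condition on $\ell$ becomes $\ell(\bj\xi_\pm)=\pm\epsilon\,\ell(\xi_\pm)$. In particular $\ell(\xi_\pm)\neq0$, and we scale $\xi_\pm$ so that it equals $1$. Finally,
\begin{equation}
\sigma(k_2k_1)=e^{\varphi\bj/2}e^{-\phi\bi/2},\qquad\varphi={\rm tr}\arctan(x^\circ/R),\quad\phi=\arg(x_0+iy)\in(0,2\pi).
\end{equation}
The branches are fixed by continuity from $x=0$, $x_0=0$. There $k_2=1$, and $k_1$ is $w_\beta(-1)$ for $y>0$ and $w_\beta(-1)^3$ for $y<0$. We conclude:

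\begin{theorem}\label{th:inf}
At a complex place the spherical vector is
\begin{equation}
f_v(X)=D^{-2+2/n}\,\|X\|^{1/n}K_{1/n}\big(4\pi|c_v|\,\|X\|\big)\;\psi\Big(-\frac{\bar x_0I_3(x)}{yR^2}\Big).
\end{equation}
At a real place the $K$-type $\sigma$ is spanned by
\begin{equation}\label{freal}
f^\pm_v(X)=e^{\mp i\phi/2}\Big(\cos\frac\varphi2\pm\epsilon\sin\frac\varphi2\Big)\frac{e^{-2\pi c_v\|X\|}}{\sqrt D}\;\psi\Big(-\frac{x_0I_3(x)}{yR^2}\Big).
\end{equation}
\end{theorem}

For real $B_3$ this $K$-type is also computed in~\cite{Frahm}, and for real $F_4$ the function $W_v$ is the generalized Whittaker function of~\cite{LP}. The derivation above ties their signs to those of Theorem~\ref{th:p}, as the global formula requires.

\section{Global theta series}

\subsection{Doing without degenerate terms}

The simply laced series of~\cite{PW} contains degenerate terms at $y=0$. Here there is no spherical vector at the places dividing $n$, so a choice must be made there. We use it to remove those terms.

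For $\theta\in\Theta_\Sigma$, let $\Phi_\theta(X)=W_\Sigma(r_X)$. This is a locally constant function on $\Omega=F_\Sigma^\times\times F_\Sigma\times J(F_\Sigma)$, and it transforms by~(\ref{action}).

\emph{The map $\theta\mapsto\Phi_\theta$ is injective.} Suppose $\Phi_\theta=0$. On the archimedean group, $\theta_X$ then vanishes for all $y\neq0$, so $\theta$ is left invariant under $e_\omega(F_\infty)$. It is then invariant under the conjugates of this group by a congruence subgroup. By Zariski density these generate the connected archimedean group, on which $\theta$ is therefore constant. The constant is zero by (ii), as $\chi\neq1$. Strong approximation gives $\theta=0$.

\emph{Its image contains $C_c^\infty(\Omega)$.} By injectivity, $W_\Sigma\neq0$ for $\theta\neq0$. After a right translation, we may assume that $\Phi_\theta$ is non-zero at any given point of $\Omega$. It is then constant on every small enough compact open neighborhood $B$ of that point. Average the right translates of $\theta$ over $\Lambda(F_\Sigma)$, against the function whose Fourier transform is $1_B$. This multiplies $\Phi_\theta$ by $1_B$, and such multiples of $1_B$ span $C_c^\infty(\Omega)$. On the archimedean group it also multiplies every $\theta_X$ by $1_B(X)$, so the terms with $y=0$ disappear.

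Together with~(\ref{master}) and Lemma~\ref{l:three}, this proves:

\begin{theorem}\label{th:glob}
Let $\Phi$ be locally constant with compact support in $\Omega$. Let $f_p$ be as in Theorem~\ref{th:p}, and let $f_\infty$ be a product of the vectors in Theorem~\ref{th:inf}. Then
\begin{equation}\label{theta}
\theta_\Phi(g)=\sum_{X\in F^\times\times F\times J}\mu(X)\,[\rho(g)f_\infty](X),\qquad\mu(X)=\Phi(X)\prod_{p\notin\Sigma}f_p(X),
\end{equation}
converges absolutely and is the restriction to the archimedean group of a form in $\Theta$. In particular, it is automorphic for a congruence subgroup whose level is supported on $\Sigma$.
\end{theorem}

Each summand is explicit for all $g$, by~(\ref{rho}) and~(\ref{Winf}). Since $\Theta$ is irreducible, any one series with $\Phi\neq0$ generates it.

To remove the adeles, suppose that $y=dc$ and $x_0=da$, where $a,c$ are coprime integers and $d,c$ are prime to $\Sigma$. By~(\ref{unit}), for $p\nmid c$ we have $f_p(X)=(c,d)_p\bar f_p(d,x)$. For $p|c$, the identity $(dc,-da)(a,d)=(c,d)(c,-a)$ gives
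\[
f_p(X)=(c,d)_p\,(c,-a)_p\;\psi_p\Big(-\frac{I_3(x)}{acd^2}\Big)\bar f_p(d,x).
\]
Choose an integer $a^*$ with $aa^*\equiv1\bmod c$, divisible enough that $\psi_v(a^*I_3/cd^2)=1$ for $v\in\Sigma$. Since $I_3/d^2$ is integral at $p$ wherever $\bar f_p\neq0$, the product formulas for $\psi$ and for the Hilbert symbol yield
\begin{equation}\label{prod}
\prod_{p\notin\Sigma}f_p(X)=\leg{-a}{c}^{-1}\psi_\infty\Big(\frac{a^*I_3(x)}{cd^2}\Big)\prod_{v\in\Sigma\cup\infty}(d,c)_v\;\prod_{p\notin\Sigma}\bar f_p(d,x).
\end{equation}

\subsection{$F_4$ and $Spin(7)$ over the integers}

Take $F=\Qrat$, $\psi_\infty(t)=e^{2\pi it}$ and $\Sigma=\{2\}$. Let $\Phi$ be the characteristic function of the integral $X$ with $y\equiv1\bmod4$, and take $d>0$. Then $c\equiv d\bmod4$, so the symbols at $2$ and $\infty$ in~(\ref{prod}) give $\leg{-1}d$. The Gaussian integrals multiply to
\[
d^{-r}\sum_{s\bmod d}\exp(-2\pi i\epsilon\,{}^tsx^\circ s/d).
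\]
Reversing the sign in the exponent multiplies this by $\leg{-1}d$. Indeed $\eta(-u_i)=(-1,u_i)\eta(u_i)$, and $\prod u_i$ and $d$ have valuations of equal parity when $k$ is even. We obtain:

\begin{theorem}\label{th:F4}
For $G=F_4$ or $Spin(7)$, the series
\begin{equation}
\theta^\pm(g)=\sum_{y\equiv1\,(4)}\ \sum_{x_0\in\Zint}\ \sum_{x\in J(\Zint)}\mu(X)\,[\rho(g)f_\infty^\pm](X),
\end{equation}
with $f^\pm_\infty$ given by~(\ref{freal}) for $c_v=1$, are non-zero minimal automorphic forms on the double cover of $G(\Real)$, of level a power of $2$. Write $d=\gcd(y,x_0)$, $y=dc$ and $x_0=da$. The measure vanishes unless $Q(d,x)$ is integral and the gcd of its entries is a perfect square. In that case
\begin{equation}
\mu(X)=\leg{-a}{|c|}\exp\Big(2\pi i\,\frac{a^*\det x}{cd^2}\Big)\;d^{(1-r)/2}\!\!\sum_{s\in(\Zint/d)^r}\exp\Big(2\pi i\epsilon\,\frac{{}^ts\,x^\circ s}{d}\Big),
\end{equation}
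where $aa^*\equiv1\bmod c$ and the first factor is the Jacobi symbol.
\end{theorem}

\subsection{$G_2$ over the Eisenstein integers}

Take $F=\Qrat(\lambda)$ with $\lambda=\sqrt{-3}$, and let $\cO_F$ be its ring of integers. Let $\psi_\infty(t)=\exp(2\pi i\,{\rm tr}(t/\lambda))$, so that $\psi$ has conductor $\cO$ at every finite place, and let $\Sigma=\{\lambda\}$. At this place put $U_m=1+\lambda^m\cO$. Recall that $U_4$ consists of cubes, and that the Hilbert symbol is trivial on $U_3\times\cO^\times$ and on $U_2\times U_2$. We choose
\begin{equation}
\Phi=1_{U_3}(y)\,1_{\cO}(x_0)\,1_{\lambda^{-1}\cO}(x).
\end{equation}

\medskip\noindent{\it The level.} By injectivity, $\theta_\Phi$ and $\Phi$ have the same stabilizer in $\widetilde G_\lambda$. Write $\alpha=\alpha_1$. In~(\ref{psiX}), $e_{\beta+2\alpha}(t)$ acts by $\psi(\pm3xt)$. So $\Phi$ is fixed by
\[
{\cal L}=\exp\big(\cO E_\beta+\lambda^{-1}\cO E_{\beta+\alpha}+\lambda^{-1}\cO E_{\beta+2\alpha}+\cO E_\gamma+\cO E_\omega\big).
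\]
This is a group containing $U(\cO)$, and it is normalized by $Sl(2,\cO)_\alpha$.

Consider the ${\cal L}$-fixed functions on which $e_\omega(t)$ acts by $\psi(t)$ for all $t\in\lambda^{-3}\cO$. By~(\ref{action}), they are the products of $\Phi$ with a locally constant function of $y$. The group $Sl(2,\cO)_\alpha$ preserves this space. It commutes with $e_\omega$, hence with multiplication by functions of $y$, so it acts by multiplication operators, which commute with each other. Now $e_\alpha(\cO)$ acts trivially by~(\ref{action}). So does its conjugate $e_{-\alpha}(\cO)$, and thus all of $Sl(2,\cO)_\alpha$.

Next, (\ref{action}) shows that $h_\beta(U_3)$ fixes $\Phi$. So does $e_{-\beta}(t)$ for $t\in\lambda^3\cO$. Indeed $tx^3$ is integral on the support, and $(y/y',-x_0)=1$, because either $x_0$ is a unit and $y/y'\in U_3$, or $y/y'\in U_4$.

Conjugating by $w_\alpha(1)$ gives $e_{-\gamma}(\lambda^3\cO)$, and commutators with $e_{-\beta}(\lambda^3\cO)$ give $e_{-\omega}(27\cO)$. Conjugating $e_{-\beta}(\lambda^3\cO)$ by $e_{-\alpha}(\pm1)$ then gives $e_{-\beta-\alpha}(\lambda^3\cO)$ and $e_{-\beta-2\alpha}(\lambda^3\cO)$, since $2$ is a unit. The stabilizer meets $\mu_3$ trivially, so it contains a lift of the principal congruence subgroup of level $27$.

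\medskip\noindent{\it The multiplier.} Comparing this lift and the $K_p$ with the rational lift defines a cubic character $\kappa$ of $\Gamma(27)\subset G_2(\cO_F)$. Let $M=\left(\begin{smallmatrix}a'&b'\\c'&d'\end{smallmatrix}\right)\in\Gamma(27)\cap Sl(2)_\beta$, with $c'\neq0$. Its rational lift is $e_\beta(a'/c')g_{c',d'}$. This lies in $K_p$ if $p\nmid c'$. By~(\ref{swap}), it lies in the stabilizer at $\lambda$, and in $(c',d')_pK_p$ at the other $p|c'$. Hence $\kappa(M)=\prod_{p|c'}(c',d')_p^{-1}=\leg{c'}{d'}$.

\medskip\noindent{\it The measure.} Choose $d\equiv1\bmod3$. Then $c\equiv1\bmod3$, and the symbols at $\lambda$ and $\infty$ in~(\ref{prod}) are trivial. By Theorem~\ref{th:p} and the Chinese remainder theorem, the product of the $\bar f_p(d,x)$ is, when $Q$ is integral away from $\lambda$,
\begin{equation}
\tau(d)=|d_2|^4\sum_{u\bmod d_1}\leg u{d_1}\psi_\infty(u/d_1).
\end{equation}
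Here $d=d_1d_2^3$ with $d_1$ squarefree and $d_1\equiv d_2\equiv1\bmod3$, and $\tau(d)=0$ if $d$ has no such factorization. Up to normalization, these are Patterson's coefficients of Kubota's cubic theta function~\cite{Patterson}. Altogether:

\begin{theorem}\label{th:G2}
For $y\equiv1\bmod\lambda^3$ and $x_0\in\cO_F$, let $d\equiv1\bmod3$ be their gcd. Write $y=dc$ and $x_0=da$, and choose $a^*\in\lambda^3\cO_F$ with $aa^*\equiv1\bmod c$. Let
\[
f_\infty(X)=\frac{\sqrt{R^2+|x|^2}}{R^2}\,K_{1/3}\Big(\frac{4\pi}{\sqrt3}\,\frac{(R^2+|x|^2)^{3/2}}{R^2}\Big)\,\psi_\infty\Big(-\frac{\bar x_0x^3}{yR^2}\Big).
\]
Then
\begin{equation}
\theta(g)=\sum_{y,\,x_0}\ \sum_{\substack{x\in\lambda^{-1}\cO_F\\ d^2\,|\,(\lambda x)^3}}\tau(d)\,\overline{\leg ac}\;\psi_\infty\Big(\frac{a^*x^3}{cd^2}\Big)\,[\rho(g)f_\infty](y,x_0,x)
\end{equation}
is a non-zero minimal automorphic form on the symmetric space of $G_2(\Comp)$. It satisfies $\theta(Mg)=\kappa(M)\theta(g)$ for $M\in\Gamma(27)$, where the cubic character $\kappa$ restricts to Kubota's symbol on $Sl(2)_\beta$.
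\end{theorem}

\section{Conclusion}

The three non-simply laced theta series share the cubic phase and the norm $\|X\|$ of their simply laced relatives. What changes is the $Sl(2)$ form they are built from. The Eisenstein series, with its divisor sums, is replaced by the theta function of Jacobi or of Kubota.

Several questions remain. We have not determined the exact level in Theorem~\ref{th:F4}, and we do not claim that $27$ is the smallest possible level for $G_2$. On the physical side, split $F_4$ is the duality group of the real magic supergravity reduced to three dimensions, with $y$ playing the role of the NUT charge. It would be interesting to know whether the measure of Theorem~\ref{th:F4} counts instantons in such a theory.

\end{document}
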